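\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{Exact bounds and unlimited binding for many interacting electrons\\ on quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigorous bounds on the addition energies are found for any number of electrons on $I$ quantum dots hybridized with non--interacting leads. If the lead levels lie at distances between $\delta$ and $W$ from the chemical potential, interactions of any strength change the ground state charge by at most $I[4+\frac12\ln(W/\delta)]$. For every $I\ge2$ this order of growth is attained, so that the bounded displacement of levels known for two electrons does not extend to many electrons. In particular, on--site repulsion on two adjacent sites of a one--dimensional chain can bind arbitrarily many electrons, although the chain has only two one--electron bound states. Luttinger's counting rule can likewise fail by an arbitrarily large number.
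\end{abstract}

\section{Introduction}

A basic question about quantum dots is how far the repulsion on them can move the energies at which electrons enter the system. Aharony, Entin-Wohlman, Imry and Levinson \cite{AEIL} solved the problem of two electrons which interact on $I$ sites (``dots'' or ``impurities'') of a tight binding network. They concluded that the interacting levels stay between consecutive non--interacting ones, however strong the repulsion, and that this restricts the Coulomb blockade picture. The form of this statement which holds for every $I$ is that a level moves by at most $I$ places in the non--interacting sequence, since the interaction has rank at most $I$ in the two--electron space. With three or more electrons its rank grows with the size of the leads. Here we treat {\it any number of electrons}, and ask whether the displacement is still bounded by a function of $I$.

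For $I\ge2$ it is not, and we find its exact order. Consider all networks with $I$ repulsive dots whose lead levels lie at distances between $\delta$ and $W$ from the chemical potential, with $W/\delta\le\kappa$. Let $Q(I,\kappa)$ be the largest possible difference between the numbers of electrons in the ground state with and without the interaction. Our main result is
\begin{equation}
2\left\lfloor \frac I2\right\rfloor\left\lfloor\frac{\ln\kappa}{C}\right\rfloor\ \le\ Q(I,\kappa)\ \le\ I\left(4+\frac12\ln\kappa\right),
\label{main}
\end{equation}
where $C$ is an absolute constant. Thus $Q$ is of order $I\ln\kappa$ for all $I\ge2$ and large $\kappa$.

In Sec. 2 we derive the upper bound. The closest earlier result is due to Bravyi and Gosset \cite{BG}. For an impurity of $m$ Majorana modes and bath excitation energies in $[1/\kappa,1]$, they proved that the $j$th eigenvalue of the bath covariance matrix of a Fock space ground state is at most ${\rm const}\cdot\exp[-j/(14m\log2\kappa)]$. Summing over $j$ already gives an upper bound of order $I\ln\kappa$ for such a state. Related occupation bounds underlie recent algorithms for impurity models \cite{algo}. Our proof starts from the same kind of ground state condition. It gives small explicit constants, and it applies to every addition energy, whether or not the energy is convex in the electron number.

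The main new step is the lower bound, proved in Sec. 3. A logarithmic number of excitations is familiar from the orthogonality catastrophe \cite{anderson}. There, however, particles and holes compensate each other: a potential on $I$ sites changes the {\it net} charge by at most $2I$. Interactions are known to produce anomalies in the charge count \cite{logan,curtin,fabrizio}. For two antiferromagnetically coupled dots, Curtin {\it et al.} \cite{curtin} found numerically that the Friedel sum rule fails by one electron per dot. We show that the correlated singlet on two dots can reproduce itself on successive pairs of non--interacting sites, capturing two more electrons each time. We know of no earlier example in which a fixed number of interacting fermion orbitals displaces an unbounded charge.

Section 4 attaches uniform infinite leads to this chain. The repulsion, which ionizes the single dot of Ref. \cite{AEIL}, then raises the number of bound electrons from four to as many as one wishes. We also show that the error in Luttinger's counting rule is unbounded for two dots.

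\section{Bounds for $I$ impurities}

On a finite set of sites, consider
\begin{equation}
H=\sum_{p,q,\sigma}h_{pq}c^\dagger_{p\sigma}c_{q\sigma}+\sum_{i=1}^IU_i\hat n_{i\uparrow}\hat n_{i\downarrow},
\label{H}
\end{equation}
with any Hermitian matrix $h$. In this section the last term may be replaced by any Hermitian operator on the dots which conserves the electron number. The other sites form the leads, and $h_\ell$ is the restriction of $h$ to them. (A change of basis in the leads makes the diagonal of $h_\ell$ constant, so after a shift of the energy this is the model of Ref. \cite{AEIL}.) We write $b_k$ for the eigenmodes of $h_\ell$, $e_k$ for their energies, $d_a$ for the $2I$ dot modes, and $V_{ka}$ for the hybridization. The labels $k$ and $a$ include the spin.

Let ${\cal E}(N)$ be the lowest energy of $N$ electrons. The addition energies are $\mu_N={\cal E}(N)-{\cal E}(N-1)$, with ${\cal E}=\infty$ for impossible $N$. Let $N_0(\mu)$ and $N_\ell(\mu)$ count the eigenvalues of $h$ and $h_\ell$ below $\mu$, including spin. Cauchy's interlacing theorem gives
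\begin{equation}
N_\ell(\mu)\le N_0(\mu)\le N_\ell(\mu)+2I .
\label{cauchy}
\end{equation}
Put $\xi_k=e_k-\mu$, and assume that $0<\delta\le|\xi_k|\le W$ for all $k$. We shall prove that
\begin{equation}
\begin{array}{ll}
N\le N_0(\mu)+B\quad&{\rm if}\ \ \mu\ge\mu_N,\\
N\ge N_0(\mu)-B\quad&{\rm if}\ \ \mu\le\mu_{N+1},
\end{array}
\qquad B=I\left(4+\frac12\ln\frac W\delta\right).
\label{bound}
\end{equation}
If $N$ minimizes ${\cal E}(N)-\mu N$, then both conditions hold, and the upper bound in Eq. (\ref{main}) follows. Taking instead $\mu=\mu_N$ gives $|N-N_0(\mu_N)|\le B$, which locates each addition energy in the non--interacting sequence.

Let $\Psi$ be a normalized $N$--electron ground state, let $n_k=\|b_k\Psi\|^2$, and suppose that $\mu\ge\mu_N$. Then $\tilde H=H-{\cal E}(N)+\mu$ is non--negative on the states of $N-1$ electrons. The commutator of $b_k$ with $H$ gives
\begin{equation}
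(\tilde H+\xi_k)b_k\Psi=-\sum_aV_{ka}d_a\Psi .
\label{eom}
\end{equation}
We now keep only the modes with $\xi_k>0$, and write $\xi$ for the diagonal matrix of these energies. Define $Zf=\sum_kf_kb_k\Psi$ and $\gamma=Z^\dagger Z$. The anticommutation relations give $0\le\gamma\le1$, and $\gamma_{kk}=n_k$.

The vectors $f$ with $\sum_kf_kV_{ka}=0$ for all $a$ form a subspace of codimension at most $2I$. On it, Eq. (\ref{eom}) reads $Z\xi f=-\tilde HZf$. Hence, for any $s>0$,
\begin{equation}
\|Z(\xi+s)f\|^2-\|Z(\xi-s)f\|^2=-4s\langle Zf|\tilde H|Zf\rangle\le0 .
\end{equation}
With $r=(\xi-s)(\xi+s)^{-1}$, the left side is the expectation of $\gamma-r\gamma r$ in the vector $(\xi+s)f$. This matrix therefore has at most $2I$ positive eigenvalues. None exceeds 1, since $\gamma-r\gamma r\le\gamma\le1$. Taking its trace, we find
\begin{equation}
\sum_{\xi_k>0}n_kw_k(s)\le2I,\qquad w_k(s)=\frac{4s\xi_k}{(s+\xi_k)^2},
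\label{sum}
\end{equation}
for every $s>0$.

For $\delta\le\xi_k\le W$, the numbers $u=(\xi_k-\delta)/(\xi_k+\delta)$ and $u'=(W-\xi_k)/(W+\xi_k)$ lie in $[0,1]$, and
\begin{equation}
\frac{w_k(\delta)+w_k(W)}2+\frac14\int_\delta^Ww_k(s)\frac{ds}s
=1-\frac{u^2+u'^2}2+\frac{u+u'}2\ge1 .
\end{equation}
Together with Eq. (\ref{sum}), this gives
\begin{equation}
\sum_{\delta\le\xi_k\le W}n_k\le2I\left(1+\frac14\ln\frac W\delta\right).
\label{particles}
\end{equation}
The dots hold at most $2I$ electrons, and the modes below $\mu$ hold at most $N_\ell\le N_0$. This proves the first line of Eq. (\ref{bound}).

If $\mu\le\mu_{N+1}$, then $H-{\cal E}(N)-\mu$ is non--negative on the states of $N+1$ electrons. For $\xi_k<0$ we have
\[
(H-{\cal E}(N)-\mu+|\xi_k|)b_k^\dagger\Psi=\sum_aV^*_{ka}d_a^\dagger\Psi .
\]
The same argument now bounds the number of holes, $\sum_{\xi_k<0}(1-n_k)$, by the right side of Eq. (\ref{particles}). Since $N_\ell\ge N_0-2I$, the second line follows.

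One may also choose $0<\delta\le W$ freely. A mode with $|\xi_k|<\delta$ carries at most one particle or hole. By Eq. (\ref{eom}) and its analogue for holes, a mode with $|\xi_k|>W$ carries at most $v_k^2/\xi_k^2$, where $v_k^2=\sum_a|V_{ka}|^2$. Thus Eq. (\ref{bound}) holds for arbitrary leads if $B$ is increased by
\begin{equation}
\#\{k:|\xi_k|<\delta\}+\sum_{|\xi_k|>W}v_k^2/\xi_k^2 .
\label{extra}
\end{equation}
For example, let the orbital levels of the leads be at least $\delta$ apart, and let $v_k\le v$. With $W=\delta+v^2/\delta$, the expression (\ref{extra}) is at most $4+4v^2(W^{-2}+W^{-1}\delta^{-1})\le9$. The displacement is then at most $I[4+\frac12\ln(1+v^2/\delta^2)]+9$, for any filling, bandwidth and interaction.

\section{Two impurities: ground state and renormalization}

We turn to an open chain with sites $(\alpha,j)$, where $\alpha=L,R$ and $j=0,\ldots,n$. The two central sites, with $j=0$, are the dots. We call the pair of sites with a given $j$ a {\it shell}, and write $\hat N_j$ for its electron number. The Hamiltonian is
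\begin{equation}
H=\sum_{j=0}^n(\epsilon_j\hat N_j+t_jT_j)+U\sum_\alpha\hat n_{\alpha0\uparrow}\hat n_{\alpha0\downarrow},
\label{chain}
\end{equation}
where $T_0=\sum_\sigma(c^\dagger_{L0\sigma}c_{R0\sigma}+h.c.)$ and $T_j=\sum_{\alpha,\sigma}(c^\dagger_{\alpha,j-1,\sigma}c_{\alpha j\sigma}+h.c.)$ for $j\ge1$. We prove the following statement.

{\it There is an absolute constant $C$ such that for every $n\ge1$ one can choose $U>0$, $t_j>0$ and real $\epsilon_j$ with these properties:

(i) The lead levels lie in an interval $[\delta,W]$ with $\delta>0$ and $W/\delta\le e^{C(n-1)}$, and $h$ has exactly two negative eigenvalues.

(ii) The ground state of $H$ in Fock space is unique, and it contains $2n+2$ electrons.}

The proof adds the shells one at a time, on decreasing energy scales, as in Wilson's renormalization group \cite{wilson}. Each shell lies above zero energy, but second order hopping pulls it down almost to zero. Fourth order hopping then gives it an interaction which binds a singlet. The resulting concentric singlets resemble those of the rainbow chain \cite{rainbow}. We must show that the induced interaction keeps the right form, with errors that do not accumulate, and that the leads remain positive.

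We use three small constants $x$, $\theta$ and $\eta$, fixed in this order and independent of $n$. Errors are measured in the operator norm. All constants in $O(\cdot)$ are absolute, and in particular do not depend on the number of shells.

\medskip
{\it One shell.} The sixteen states of a shell consist of:
\begin{itemize}
\item the singlet $\omega$ with one electron on each site;
\item class 1, the $m_1=3$ triplet states;
\item class 2, the $m_2=2$ states with occupations $(2,0)$ and $(0,2)$;
\item class 3, the $m_3=2$ states with occupations $(0,0)$ and $(2,2)$;
\item eight states with an odd electron number.
\end{itemize}
For $E=(E_1,E_2,E_3)$, let $K_E$ be the operator which equals $0$ on $\omega$, $E_i$ on class $i$, and
\begin{equation}
D(E)=(3E_1+2E_2+2E_3)/8
\end{equation}
on the odd states.

We call an operator {\it symmetric} if it conserves the left and right electron numbers separately, and commutes with spin rotations and with the reflection $L\leftrightarrow R$. Every symmetric Hermitian polynomial of degree at most four in the fermion operators of a shell has a unique representation
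\begin{equation}
K_E+\beta_1\hat N+\beta_0 .
\label{form}
\end{equation}
Indeed, the charge conserving operators on one site are spanned by $1$, the quadratic operators $\hat n-1$ and ${\bf s}$ (the spin), and the quartic operator $(-1)^{\hat n}$. Apart from $1$ and $\hat N$, the symmetries therefore allow only
\[
J_1\,{\bf s}_L\cdot{\bf s}_R+J_2[(-1)^{\hat n_L}+(-1)^{\hat n_R}]+J_3(\hat n_L-1)(\hat n_R-1).
\]
Measured from the singlet, the energies of this operator are $E_1=J_1$ and $E_{2,3}=\frac34J_1+4J_2\mp J_3$. The odd states lie at $\frac34J_1+2J_2=D(E)$, as required.

We call $E$ {\it admissible} if $D(E)=1$ and all $E_i\ge2/3$. These conditions define a compact set. For admissible $E$ and $0<x\le1/12$, put
\begin{equation}
{\cal K}_E=K_E-x(\hat N-2)+1 .
\end{equation}
This operator equals $1$ on $\omega$, and its other eigenvalues are at least $3/2$.

\medskip
{\it The induced interaction.} Couple an inner shell, with Hamiltonian $K_E$ and admissible $E$, to an outer shell through the hopping $T=T_L+T_R$. Let $R_0$ be the inverse of $K_E$ on the complement of $\omega$, with $R_0\omega=0$. Let $P_i$ project on class $i$ of the inner shell. Since $R_0=1$ on the odd states,
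\begin{equation}
\langle\omega|T(R_0T)^3|\omega\rangle=\sum_{i=1}^3\frac{X_i}{E_i},\qquad X_i=\langle\omega|T^2P_iT^2|\omega\rangle .
\end{equation}
The $X_i$ are operators on the outer shell. We find them from $T^2=T_L^2+T_R^2+2T_LT_R$.

Only $T_L^2+T_R^2$ reaches class 1. On a singly occupied inner site with spin ${\bf S}_\alpha$ one has $T_\alpha^2=1-4{\bf S}_\alpha\cdot{\bf s}_\alpha$, where ${\bf s}_\alpha$ is the outer spin. Using ${\bf S}_R\omega=-{\bf S}_L\omega$ and $\langle\omega|S_L^aS_L^b|\omega\rangle=\delta_{ab}/4$, we obtain
\[
X_1=4({\bf s}_L-{\bf s}_R)^2 .
\]

Only $2T_LT_R$ reaches classes 2 and 3. Let $A^\dagger=(c^\dagger_{L\uparrow}c^\dagger_{R\downarrow}-c^\dagger_{L\downarrow}c^\dagger_{R\uparrow})/\sqrt2$ create a singlet on the outer shell. Up to signs, emptying the inner shell acts on the outer one as $2A^\dagger$, and filling it acts as $2A$. Hence
\[
X_3=4(AA^\dagger+A^\dagger A).
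\]
To find $X_2$, apply $c_{R\uparrow}\to c^\dagger_{R\downarrow}$, $c_{R\downarrow}\to-c^\dagger_{R\uparrow}$ on the inner shell, and the same map with opposite signs on the outer shell. This preserves $T$ and the spins, and interchanges classes 2 and 3. It thus turns $X_3$ into $X_2$. The three operators are diagonal, with the values
\[
\begin{array}{c|ccccc}
&\ \omega\ &\ {\rm class\ 1}\ &\ {\rm class\ 2}\ &\ {\rm class\ 3}\ &\ {\rm odd}\\ \hline
X_1&12&4&0&0&3\\
X_2&8&0&4&0&2\\
X_3&8&0&0&4&2
\end{array}
\]
With $\Sigma=\sum_im_i/E_i$, it follows that
\begin{equation}
-\langle\omega|T(R_0T)^3|\omega\rangle=K_{E^*}-4\Sigma,\qquad E_i^*=4\left(\Sigma-\frac1{E_i}\right),\qquad D(E^*)=3\Sigma .
\label{map}
\end{equation}
Since $\sum_im_i=7$ and $\sum_im_iE_i=8$, the Cauchy--Schwarz inequality gives $\Sigma\ge49/8$. From $E_i\ge2/3$ we get $\Sigma\le21/2$ and $E_i\Sigma>4$. Therefore
\begin{equation}
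\frac{147}8\le D(E^*)\le\frac{63}2,\qquad \frac{E_i^*}{D(E^*)}=\frac43\left(1-\frac1{E_i\Sigma}\right)>1 .
\label{margin}
\end{equation}
After rescaling, {\it the admissible set is mapped into itself with a fixed margin}. The point $E_i=8/7$ is left fixed; it is the $SO(7)$ interaction of Fidkowski and Kitaev \cite{FK}.

\medskip
{\it Elimination of high energies.} We control the errors by iterating the Feshbach--Schur formula, in the spirit of Ref. \cite{BFS}. Let $H_0\ge0$, let $\Pi$ project on its kernel, and let $R$ be its inverse on the complement, with $R\Pi=0$. For Hermitian $Y$ with $\|R\|\,\|Y\|\le1/2$, define
\begin{equation}
\bar R=\sum_{k\ge0}(-RY)^kR,\qquad F=\Pi Y\Pi-\Pi Y\bar RY\Pi .
\label{F}
\end{equation}
The block of $H_0+Y$ on the complement of the kernel is positive, and $\bar R$ is its inverse. If $F$ is positive on the kernel, block elimination shows that $H_0+Y>0$ and
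\[
(H_0+Y)^{-1}=\bar R+(1-\bar RY)\Pi F^{-1}\Pi(1-Y\bar R).
\]
Suppose now that $\|R\|=O(1)$, $\|Y\|=O(\lambda)$ and $F=\rho[{\cal K}+O(\lambda)]$, where ${\cal K}\ge1$ on the kernel and $0<\rho=O(\lambda)$. For small $\lambda$ we conclude that
\begin{equation}
H_0+Y>0,\qquad \rho(H_0+Y)^{-1}=\Pi{\cal K}^{-1}\Pi+O(\lambda).
\label{schur}
\end{equation}

\medskip
{\it The induction hypothesis.} For the moment we keep exactly one electron on each dot, with spin ${\bf S}_\alpha$. We construct symmetric Hamiltonians
\begin{eqnarray}
H_1&=&{\bf S}_L\cdot{\bf S}_R+\eta^2\sum_\alpha{\bf S}_\alpha\cdot{\bf s}_{\alpha1}-x\Delta_1\hat N_1,\qquad\Delta_1=\frac9{16}\eta^4,\nonumber\\
H_{j+1}&=&H_j+t_{j+1}T_{j+1}+\epsilon_{j+1}\hat N_{j+1},
\label{aux}
\end{eqnarray}
and scales $\Delta_j>0$, such that
\begin{equation}
\left\|\,\Delta_j(H_j-z_j)^{-1}-|\Phi\rangle\langle\Phi|\otimes{\cal K}_E^{-1}\right\|\le\theta .
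\label{hyp}
\end{equation}
Here $z_j$ lies below the spectrum of $H_j$, $E$ is admissible, and ${\cal K}_E$ acts on shell $j$. The normalized state $\Phi$ belongs to the shells $0,\ldots,j-1$ and has $2j$ electrons. Both $E$ and $\Phi$ depend on $j$.

We first draw the consequences of Eq. (\ref{hyp}). The second operator in it has the simple eigenvalue 1, with eigenvector $\Phi\otimes\omega$, and the rest of its spectrum lies in $[0,2/3]$. For small $\theta$, the first operator therefore has a simple largest eigenvalue $\nu=1+O(\theta)$, whose projector is within $O(\theta)$ of that on $\Phi\otimes\omega$. Its other eigenvalues are at most $2/3+\theta$. Thus $H_j$ has a unique ground state $\Omega$, with a gap of at least $\Delta_j/4$. Being unique, $\Omega$ has a definite electron number and a symmetric projector. Since it overlaps $\Phi\otimes\omega$, it has {\it exactly} $2j+2$ electrons.

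Let ${\cal E}_j$ be its energy, and let $R$ be the inverse of $(H_j-{\cal E}_j)/\Delta_j$ on the complement of $\Omega$. In terms of $X=\Delta_j(H_j-z_j)^{-1}-\nu|\Omega\rangle\langle\Omega|$ we have $R=\nu X(\nu-X)^{-1}$. Since $\nu-X\ge1/3-2\theta$, Eq. (\ref{hyp}) gives
\begin{equation}
R=|\Phi\rangle\langle\Phi|\otimes({\cal K}_E-1)^{-1}+O(\theta),
\label{R}
\end{equation}
where the last inverse is taken on the complement of $\omega$.

To verify Eq. (\ref{hyp}) for $j=1$, take
\[
H_0={\bf S}_L\cdot{\bf S}_R+\frac34,\qquad Y=\eta^2\sum_\alpha{\bf S}_\alpha\cdot{\bf s}_{\alpha1}+\Delta_1\left[\frac73-x(\hat N_1-2)\right].
\]
Their sum is $H_1$ up to a constant. The exchange term in $Y$ has no first order effect on the singlet of the dots. In second order it gives
\[
-\frac{\eta^4}4({\bf s}_{L1}-{\bf s}_{R1})^2=\Delta_1\left(K_E-\frac43\right),\qquad E=\left(\frac89,\frac43,\frac43\right),
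\]
and this $E$ is admissible. Hence $F=\Delta_1{\cal K}_E+O(\eta^6)$. Equation (\ref{schur}) gives Eq. (\ref{hyp}) with an error $O(\eta)$, which is below $\theta$ for small $\eta$.

\medskip
{\it Adding a shell.} Assume Eq. (\ref{hyp}) for $j$. Write $T=T_{j+1}$ and $\hat N=\hat N_{j+1}$, and take $H_0=(H_j-{\cal E}_j)/\Delta_j$. Then $\Pi=|\Omega\rangle\langle\Omega|\otimes1$, and its range is the state space of the new shell. Between two factors $\Pi$, any term with an odd number of hoppings $T$ vanishes, because it changes the parity of the inner electron number.

The operator $\Pi TRT\Pi$ is a symmetric quadratic polynomial on the new shell, so it equals $a+g\hat N$ exactly. We evaluate it with Eq. (\ref{R}), noting that $T$ commutes with $|\Phi\rangle\langle\Phi|$. Adding an electron to $\omega$ costs $1-x$, removing one costs $1+x$, and the one--electron density matrix of $\omega$ is $1/2$. Thus
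\begin{equation}
a+g\hat N=\frac{\hat N}{2(1-x)}+\frac{4-\hat N}{2(1+x)}+O(\theta),\qquad g=\frac x{1-x^2}+O(\theta).
\label{g}
\end{equation}
For $\theta\ll x$ we have $g>0$. The inner system then {\it attracts} electrons to the new shell, and a {\it positive} site energy is needed to cancel this attraction. We choose
\begin{equation}
Y=\eta T+\eta^2(a+g\hat N)+\eta^4(y_1\hat N+y_0),
\end{equation}
with $y_0,y_1=O(1)$ to be specified. Since $(1-\Pi)Y\Pi=\eta T\Pi$, the terms of order $\eta^2$ cancel in Eq. (\ref{F}), leaving
\begin{eqnarray}
F&=&\eta^4(M+y_1\hat N+y_0)+O(\eta^5),\nonumber\\
M&=&\Pi TR(a+g\hat N)RT\Pi-\Pi T(RT)^3\Pi .
\end{eqnarray}

The operator $M$ is a symmetric Hermitian polynomial of degree at most four on the new shell. It therefore has exactly the form (\ref{form}). By Eqs. (\ref{R}) and (\ref{g}), its first term is $4+O(x+\theta)$. By Eqs. (\ref{R}) and (\ref{map}), its second term is $K_{E^*}-4\Sigma+O(x+\theta)$. The coefficients in Eq. (\ref{form}) are fixed linear functions of the operator, so their errors are also $O(x+\theta)$.

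We now fix $x\le1/12$ so small that, for all $\theta\le x$, these errors fit within the margins of Eq. (\ref{margin}). Then
\begin{equation}
M=D'K_{E'}+\beta_1\hat N+\beta_0,\qquad18\le D'\le32,
\end{equation}
with $E'$ admissible and $\beta_0,\beta_1=O(1)$. Next we fix $\theta\le x$ so small that Eq. (\ref{g}) gives $2x/3\le g\le2x$. Setting $y_1=-\beta_1-xD'$ and $y_0=-\beta_0+(1+2x)D'$, we obtain
\[
F=D'\eta^4[{\cal K}_{E'}+O(\eta)].
\]
Finally we define
\begin{equation}
t_{j+1}=\eta\Delta_j,\qquad\epsilon_{j+1}=(g\eta^2+y_1\eta^4)\Delta_j,\qquad\Delta_{j+1}=D'\eta^4\Delta_j ,
\label{param}
\end{equation}
so that $\Delta_j(H_0+Y)=H_{j+1}-z_{j+1}$ for a constant $z_{j+1}$. Equation (\ref{schur}) now gives Eq. (\ref{hyp}) for $j+1$, with $\Omega$ and $E'$ in place of $\Phi$ and $E$, and with an error $O(\eta)$. The constant in this error does not depend on $j$. One small $\eta$ therefore keeps the error below $\theta$ at every step, and the induction is complete.

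\medskip
{\it Restoring the dots.} The exchange terms of $H_1$ arise from on--site repulsion by the Schrieffer--Wolff mechanism \cite{SW}. In Eq. (\ref{chain}) we use Eq. (\ref{param}) for the shells $2,\ldots,n$, and put
\begin{equation}
U=\frac3{\lambda^2},\quad\epsilon_0=-\frac2{\lambda^2},\quad t_0=\frac{\sqrt3}{2\lambda},\quad t_1=\frac\eta{\sqrt3\,\lambda},\quad\epsilon_1=\frac{\eta^2}{12}-x\Delta_1 .
\label{dots}
\end{equation}
With $\Delta_0=1$ and $\eta$ small, we then have for all $j\ge1$
\begin{equation}
\frac x2\eta^2\Delta_{j-1}\le\epsilon_j\le\eta^2\Delta_{j-1},\qquad\frac{\eta^4}2\le\frac{\Delta_j}{\Delta_{j-1}}\le32\eta^4\le\frac12 .
\label{scales}
\end{equation}
In particular, the norms of $H_n$ and of the lead Hamiltonian $H_\ell$ are bounded independently of $n$.

Write $\lambda^2H+4=H_0+\lambda{\cal V}+\lambda^2H_\ell$, with ${\cal V}=(\sqrt3/2)T_0+(\eta/\sqrt3)T_1$. Here $H_0$ assigns the energies $2$, $0$ and $1$ to an empty, a singly occupied and a doubly occupied dot. Thus $\Pi$ imposes single occupation of both dots, and $\Pi{\cal V}\Pi=0$. In second order, single occupation is restored only if both hops use the same bond, so that
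\begin{eqnarray}
-\Pi{\cal V}R{\cal V}\Pi&=&-\frac14(1-4{\bf S}_L\cdot{\bf S}_R)
-\frac{\eta^2}6\sum_\alpha\left(1-\frac{\hat n_{\alpha1}}2-2{\bf S}_\alpha\cdot{\bf s}_{\alpha1}\right)\nonumber\\
&&-\frac{\eta^2}3\sum_\alpha\left(\frac{\hat n_{\alpha1}}2-2{\bf S}_\alpha\cdot{\bf s}_{\alpha1}\right)\nonumber\\
&=&{\bf S}_L\cdot{\bf S}_R+\eta^2\sum_\alpha{\bf S}_\alpha\cdot{\bf s}_{\alpha1}-\frac{\eta^2}{12}\hat N_1+{\rm const}.
\end{eqnarray}
The three terms in the first expression come from a transfer between the dots, from an empty dot and from a doubly occupied dot. Adding $H_\ell$ gives exactly $H_n$, up to a constant.

Now take $Y=\lambda{\cal V}+\lambda^2(H_\ell+{\rm const})$, with the bounded constant chosen so that $F=\lambda^2[H_n-{\cal E}_n+1+O(\lambda)]$. Equation (\ref{schur}) yields
\begin{equation}
(H-z)^{-1}=\Pi(H_n-{\cal E}_n+1)^{-1}\Pi+O(\lambda)
\end{equation}
for some $z$ below the spectrum of $H$. The largest eigenvalue of the first operator on the right is simple, and it exceeds the others by at least $\Delta_n/5$. We take $\lambda$ to be a small fixed multiple of $\Delta_n$, so that the error is at most $\Delta_n/40$. Then $H$ has a unique ground state, with a gap $\Delta\ge\Delta_n/10$. This state overlaps the ground state of $H_n$, and hence contains $2n+2$ electrons. This proves (ii).

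\medskip
{\it Positivity of the leads.} For $j\ge1$ and small $\eta$, Eqs. (\ref{param}) and (\ref{scales}) give
\begin{equation}
\frac{t_{j+1}^2}{\epsilon_j\epsilon_{j+1}}\le\frac4{x^2\eta^2}\frac{\Delta_j}{\Delta_{j-1}}\le\frac{128\eta^2}{x^2}\le\frac1{16}.
\end{equation}
For amplitudes $f_j$ on either lead, it follows that $2t_{j+1}|f_jf_{j+1}|\le\frac14(\epsilon_j|f_j|^2+\epsilon_{j+1}|f_{j+1}|^2)$. Summing over the bonds,
\[
\frac12\sum_j\epsilon_j|f_j|^2\le\langle f|h_\ell|f\rangle\le\frac32\sum_j\epsilon_j|f_j|^2 .
\]
All lead levels are thus positive, with $W/\delta\le(6/x)(2/\eta^4)^{n-1}$. For $n=1$ one has simply $W=\delta=\epsilon_1$. Hence $W/\delta\le e^{C(n-1)}$, with $C=\ln[12/(x\eta^4)]$. By Eq. (\ref{cauchy}), $h$ has at most two eigenvalues below $\delta$. It has two negative ones, because its block on the dots has the eigenvalues $\epsilon_0\pm t_0<0$. This proves (i).

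\medskip
At $\mu=0$ this chain has $N-N_0=2(n-1)$. In terms of addition energies, $\mu_{2n+2}$ is negative, although without the repulsion $\mu_5$ is already positive. For general $I$ we take $\lfloor I/2\rfloor$ copies with $n-1=\lfloor(\ln\kappa)/C\rfloor$, and add one empty dot of positive energy if $I$ is odd. Sufficiently weak hoppings between the dots connect the copies without changing $h_\ell$, $N$ or $N_0$. This gives the lower bound in Eq. (\ref{main}).

Since $\lambda\propto\Delta_n$, the ratio of $U$ to the smallest parameter or to the gap is also only exponential in $n$. The logarithmic law thus holds even if all the energies of the model are counted in the ratio of scales. The effect survives small changes of the parameters, because the ground state has a gap, but the site energies must be tuned accurately. We have not optimized $C$, and we do not claim that the logarithm is attained for evenly spaced lead levels.

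\section{Two impurities: bound states and the Luttinger count}

The captured electrons remain bound when the chain is joined to a conduction band. Continue both ends to infinity, with $\epsilon_j=2t$ for $j>n$, $t_j=t>0$ for $j>n+1$, and a weak link $t_{n+1}=\tau$. The band is $[0,4t]$. On each side, the added one--electron terms have the quadratic form
\begin{equation}
t\left|f_{n+1}+\frac\tau tf_n\right|^2+t\sum_{j>n+1}|f_{j-1}+f_j|^2-\frac{\tau^2}t|f_n|^2\ \ge\ -\frac{\tau^2}t|f_n|^2 .
\label{tail}
\end{equation}
We choose $0<\tau^2/t\le\min(\delta,\Delta/8)$ and $4t\ge\|h\|+\delta$, where $h$ refers to the finite chain.

By Eq. (\ref{tail}) the infinite leads are still non--negative, so exactly two one--electron levels lie below the band. The same inequality, with the signs of the added hoppings reversed, shows that no level lies above $4t$. Within the band, a square summable solution must vanish on the uniform tails, and hence everywhere. The one--electron problem thus has {\it exactly two bound states}, which hold four electrons.

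Let $H_\infty$ be the interacting Hamiltonian of the infinite chain, and let $\Psi$ and ${\cal E}_g$ be the ground state and energy of the finite one. Since $\hat N_n\le4$, Eq. (\ref{tail}) gives
\[
H_\infty\ge H\otimes1-\Delta/2 .
\]
Every state with fewer than $2n+2$ electrons therefore has energy at least ${\cal E}_g+\Delta/2$. So does every state of $2n+2$ electrons which is orthogonal to $\Psi\otimes|{\rm vacuum}\rangle$, while this vector itself has the energy expectation ${\cal E}_g$. By the min--max principle, the lowest energy of $2n+2$ electrons is a simple isolated eigenvalue, at least $\Delta/2$ below every ionization threshold. Hence {\it two repulsive sites can bind $2n+2$ electrons, for any $n$}. No static mean field on the dots reproduces this: a potential there, even one that depends on the spin, leaves at most four modes below the band.

Finally, we return to the finite chain and consider its Green's function at the chemical potential,
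\begin{equation}
G_{pq}=\langle\Psi|c_p({\cal E}_g-H)^{-1}c_q^\dagger+c_q^\dagger(H-{\cal E}_g)^{-1}c_p|\Psi\rangle ,
\end{equation}
where $p$ and $q$ include the spin. Luttinger's rule equates the electron number with the number of positive eigenvalues of this Hermitian matrix. The difference between the two is measured by the Luttinger integral \cite{logan,curtin,fabrizio}.

For $p$ in the leads we have $[c_p,H]=\sum_qh_{pq}c_q$, and inserting this in $G$ gives $(hG)_{pq}=-\delta_{pq}$. For any $f\ne0$ supported on the leads, it follows that
\begin{equation}
\langle hf|G|hf\rangle=-\langle f|h_\ell|f\rangle<0 .
\end{equation}
Thus $G$ is negative on a subspace of codimension four, and has at most four positive eigenvalues. The ground state contains $2n+2$ electrons, so the rule misses at least $2n-2$ of them. Its error is therefore unbounded for two dots with purely on--site repulsion, even though the ground state is unique and separated by a gap.

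\end{document}
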